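\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{\mathbb{F}L}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Qd}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bexp}{\mathbf{exp}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dft}{def}

\begin{document}
\title{The exact variational order of forced Lagrangian systems}
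\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the local error of a forced variational integrator is bounded above and below by constant multiples of its error in virtual work. This turns the variational error theorem of Mart\'{\i}n de Diego and Sato Mart\'{\i}n de Almagro into a necessary and sufficient condition. The estimate needs no regularity of the discrete system, and it holds with nonholonomic constraints and on arbitrary Lie groupoids. We use it to show that forced Galerkin integrators, with polynomials of degree $s$ and a nondegenerate quadrature rule of order $u\ge s$, have order $\min\{2s,\,u,\,2(u-s+1)\}$, and that this is optimal for every such rule with positive weights. This answers the question of Ober-Bl\"obaum and Vermeeren on superconvergence with forces. We also show that nonholonomic integrators without discrete forces cannot in general exceed order two.
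\end{abstract}

\tableofcontents

\section{Introduction}

The aim of {\sl geometric integration} is to approximate a differential equation by a method that shares its structure (see \cite{HLW}). In mechanics, a systematic source of such methods is the discretization of a variational principle. The resulting {\sl variational integrators} are specified by a discrete Lagrangian and, when there is friction or control, by discrete forces (see \cite{MW}).

One would like to read the order of the method directly from these data. The variational error theorem, formulated in \cite{MW} and proved in \cite{PC}, does so for unforced systems: it is enough to approximate the action to order $r$. For forced systems the corresponding result is the main theorem of Mart\'{\i}n de Diego and Sato Mart\'{\i}n de Almagro \cite{MS1}. Using Galley's duplication of variables \cite{Galley}, they showed that an antisymmetric discretization of order $r$ of the duplicated Lagrangian gives an integrator of order $r$. They later treated forced Euler--Poincar\'e equations \cite{MS2}. Fern\'andez, Graiff Zurita and Grillo \cite{FGG} proved, without duplication, that it suffices to approximate both the Lagrangian and the force to order $r$. The unforced theorem is known on Lie groupoids \cite{MMM} and for time-dependent systems on Lie groups \cite{CEMSZ}. The last paper also shows that a pointwise bound on the action is not sufficient by itself.

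These theorems give sufficient conditions, for data that depend smoothly on the step size, and they leave several questions unanswered. Forced systems on general Lie groupoids were proposed as future work in \cite{MS1}. The lack of a variational error analysis for nonholonomic systems was pointed out in \cite{MS3}, and an exact discrete system for them was constructed afterwards in \cite{AMM}. The order of forced Galerkin integrators is also open. Ober-Bl\"obaum and Vermeeren \cite{OV} proved that, without forces, polynomials of degree $s$ and sufficiently accurate quadrature give order $2s$. Their argument needs trajectories to minimize the action, which fails for the duplicated Lagrangian, and they left the forced case as a problem.

In this paper we show that the local error of a step is \emph{equivalent}, up to constants, to its error in virtual work (Theorem \ref{thm:main}). The constants depend only on the continuous system. Constraints are allowed, and the result carries over to every Lie groupoid (Theorem \ref{thm:groupoid}). It contains the theorem of \cite{MS1} and gives its converse (Theorem \ref{thm:dup}). We then determine the order of forced Galerkin integrators on any manifold, with no convexity assumption (Theorem \ref{thm:galerkin}). The answer is $\min\{2s,u,2(u-s+1)\}$ for a quadrature rule of order $u$. The third term is needed even without forces, so the formula $\min\{2s,u\}$ stated in \cite{OV} requires $u\ge 2s-2$. For nonholonomic systems we find that order two is in general the limit without discrete forces (Theorem \ref{thm:barrier}), whereas with forces every order is attained.

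Several ideas are taken from earlier work. The cancellation between the errors at the two ends of a step goes back to \cite{PC} and is used explicitly in \cite{CEMSZ}. Testing a Galerkin error against an adjoint problem is the classical route to nodal superconvergence \cite{DD}. The passage from a groupoid to its source fibres is used in \cite{MMM}.

\section{Forced Lagrangian systems}

Let $Q$ be a manifold of dimension $n$. A {\sl forced Lagrangian system} consists of a smooth function $L:TQ\to\R$, a smooth fibre-preserving map $F:TQ\to T^*Q$, and a vector subbundle $\D\subseteq TQ$ of admissible velocities. Locally $\D$ is the common kernel of independent one-forms $\omega^1,\dots,\omega^m$. The system is {\sl unconstrained} if $\D=TQ$.

We always assume that the system is {\sl regular}: at each point of $\D$, the Hessian $W=(\partial^2L/\partial v^i\partial v^j)$ is nondegenerate on the fibre of $\D$. The Legendre transformation followed by restriction to $\D$ is then a local diffeomorphism $\FL:\D\to\D^*$. We fix an open set $\U\subseteq\D$ on which it is injective; for a mechanical Lagrangian we can take $\U=\D$. For $K\subseteq\U$ we write $K^*=\FL(K)$.

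A {\sl virtual displacement} along a curve $q:[0,h]\to Q$ is a $C^1$ curve $\zeta(t)\in\D_{q(t)}$. Its {\sl virtual work} is
\begin{equation}\label{eq:work}
\W(\zeta)=\int_0^h\left[\Big(\frac{\partial L}{\partial q^i}+F_i\Big)\zeta^i+\frac{\partial L}{\partial v^i}\,\dot\zeta^i\right]\dd t .
\end{equation}
The Lagrange--d'Alembert principle requires that $\dot q\in\D$, and that $\W(\zeta)=0$ whenever $\zeta$ vanishes at both ends. Equivalently,
\begin{equation}\label{eq:EL}
\frac{\dd}{\dd t}\frac{\partial L}{\partial v^i}-\frac{\partial L}{\partial q^i}=F_i+\lambda_a\omega^a_i,\qquad \omega^a(\dot q)=0 .
\end{equation}
By regularity the multipliers $\lambda_a$ are smooth functions on $\D$, and \eqref{eq:EL} defines a local flow $\phi_t$ on $\D$. Let $\Phi_t$ be the corresponding flow on $\U^*$. For $v\in\D$ we denote by $q_v(t)$ the solution with initial velocity $v$, and we put
\[
p_v(t)=\FL(\dot q_v(t)),\qquad \exp_h(v)=(q_v(0),q_v(h)).
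\]
Integrating by parts along $q_v$ gives
\begin{equation}\label{eq:boundary}
\W(\zeta)=\langle p_v(h),\zeta(h)\rangle-\langle p_v(0),\zeta(0)\rangle .
\end{equation}

Our estimates concern one short step. We therefore work in a chart of $Q$ with a frame of $\D$, the coordinate frame if $\D=TQ$, and $|\cdot|$ denotes the Euclidean norm of the components. Finitely many charts cover a compact set. Constants and symbols $O(\cdot)$ are uniform on compact sets for small $h>0$. They are also uniform in any further parameters on which the system depends smoothly, such as the initial time of a time-dependent system.

\begin{lemma}\label{lem:flow}
Let $K\subset\U$ be compact. There are $C,h_0>0$ such that, for $0<h\le h_0$ and all $v,w\in K$ over the same point of $Q$:
\begin{enumerate}[label=\roman*)]
\item $C^{-1}h|v-w|\le|q_v(h)-q_w(h)|\le Ch|v-w|$;
\item $C^{-1}|v-w|\le|p_v(0)-p_w(0)|\le C|v-w|$;
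\item $|(p_v(h)-p_v(0))-(p_w(h)-p_w(0))|\le Ch|v-w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_0$ be the base point and $e(q_0)$ the injective matrix of the frame. By Taylor's formula,
\[
q_v(h)=q_0+h\,e(q_0)v+h^2A_1(q_0,v,h),\qquad p_v(h)=p_v(0)+hA_2(q_0,v,h),
\]
where $A_1,A_2$ are smooth, hence Lipschitz on $K\times[0,h_0]$. This gives i) and iii). Part ii) holds because $\FL$ is a diffeomorphism on $\U$.
\end{proof}

In particular, in the unconstrained case $\exp_h$ maps a given relatively compact open subset of $\U$ diffeomorphically onto an open subset of $Q\times Q$ when $h$ is small.

\section{Forced discrete Lagrangian systems and virtual work}

A {\sl forced discrete system} consists, for each small $h$, of a subset $\D_d\subseteq Q\times Q$, a differentiable discrete Lagrangian $L_d$, and a discrete force $f_d=f_d^-\dd q_0+f_d^+\dd q_1$. The dynamics depends only on $\D_d$ and on the one-form
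\[
\theta_d=\dd L_d+f_d .
\]
A pair $(q_0,q_1)\in\D_d$, which we take to lie in one chart, determines a {\sl step} $(q_0,p_0)\mapsto(q_1,p_1)$ in $\D^*$ by
\[
p_0=-(D_1L_d+f_d^-)|_{\D},\qquad p_1=(D_2L_d+f_d^+)|_{\D}.
\]
The discrete Lagrange--d'Alembert equations say that each step starts where the previous one ends. For $\D=TQ$ and $\D_d$ open, these are the forced discrete Euler--Lagrange equations of \cite{MW}. With constraints we obtain the integrators of \cite{CM} when $f_d=0$, and those of \cite{AMM} in general. We do not assume that $L_d$ is regular, or that the data depend continuously on $h$.

\begin{definition}
The {\sl local error} of a step with $(q_0,p_0)=\FL(w)$, $w\in\U$, is
\[
\err=|q_1-q_w(h)|+|p_1-p_w(h)| .
\]
A family of steps has {\sl order} $r>0$ if its initial points stay in a compact subset of $\U^*$ and $\err=O(h^{r+1})$. An unconstrained discrete system has order $r$ if, for every compact $K\subset\U$, we have $\exp_h(K)\subset\D_d$ for small $h$ and the steps over $\exp_h(K)$ have order $r$.
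\end{definition}

Variational error analysis compares a step with a solution that has the same end points. With constraints there may be no such solution, so we allow any $v\in\D_{q_0}$. For a virtual displacement $\zeta$ along $q_v$ put
\begin{equation}\label{eq:eta}
\eta(\zeta)=\langle p_1,\zeta(h)\rangle-\langle p_0,\zeta(0)\rangle-\W(\zeta).
\end{equation}
The pairings are taken in the frame. The first two terms are the discrete virtual work $\theta_d(\zeta(0),\zeta(h))$.

\begin{definition}
The {\sl defect} of the step relative to $v$ is
\[
\dft(v)=|q_1-q_v(h)|+\sup\big\{|\eta(\zeta)| : |\zeta(0)|\le1,\ \max|\dot\zeta|\le1\big\}.
\]
\end{definition}

\begin{lemma}\label{lem:test}
Let $\delta^-=p_0-p_v(0)$ and $\delta^+=p_1-p_v(h)$.
\begin{enumerate}[label=\roman*)]
\item The supremum in $\dft(v)$ equals $N=|\delta^+-\delta^-|+h|\delta^+|$.
\item For $|a|,|b|\le1$ let $\zeta_{a,b}$ be a displacement with $\zeta(0)=a$, $\dot\zeta(0)=b$ and $|\ddot\zeta|\le M$. If $hM\le1$, then $\frac12N\le\sup_{a,b}|\eta(\zeta_{a,b})|\le\frac32N$.
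\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:boundary},
\[
\eta(\zeta)=\langle\delta^+-\delta^-,\zeta(0)\rangle+\langle\delta^+,\zeta(h)-\zeta(0)\rangle .
\]
This is at most $N$ for the displacements in the definition, and $N$ is attained by an affine one. For ii), use $|\zeta_{a,b}(h)-a-hb|\le h/2$.
\end{proof}

Part ii) lets us choose the test displacements to suit the method. We shall use Jacobi fields to recover the known theorems and adjoint fields for Galerkin methods.

\section[Exact variational order]{Main result. Exact variational order}

Given a step and a compact set $K$, we call $v\in K\cap\D_{q_0}$ {\sl nearest} if it minimizes $|q_1-q_v(h)|$ on $K\cap\D_{q_0}$. This condition involves only $(q_0,q_1)$. If $(q_0,q_1)=\exp_h(v)$, then $v$ is nearest.

\begin{theorem}\label{thm:main}
Let $(L,F,\D)$ be a regular forced Lagrangian system and let $K\subset\U$ be compact. There are $C,h_0>0$ such that, for $0<h\le h_0$, every step of every forced discrete system that starts in $K^*$ satisfies:
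\begin{enumerate}[label=\roman*)]
\item $\err\le C\dft(v)$ for all $v\in K\cap\D_{q_0}$;
\item $\dft(v)\le C\err$ if $v$ is nearest.
\end{enumerate}
Hence a family of such steps has order $r$ if and only if its defects at nearest velocities are $O(h^{r+1})$.
\end{theorem}

\begin{proof}
Let $w\in K$ satisfy $\FL(w)=(q_0,p_0)$. Then $\delta^-=p_w(0)-p_v(0)$ and
\[
p_1-p_w(h)=\delta^+-\delta^-+\big[(p_v(h)-p_v(0))-(p_w(h)-p_w(0))\big].
\]
Lemma \ref{lem:flow} gives
\begin{gather}
C^{-1}h|\delta^-|\le|q_v(h)-q_w(h)|\le Ch|\delta^-|,\label{eq:m1}\\
|(p_1-p_w(h))-(\delta^+-\delta^-)|\le Ch|\delta^-| .\label{eq:m2}
\end{gather}
Therefore
\[
\err\le|q_1-q_v(h)|+|\delta^+-\delta^-|+2Ch|\delta^-| .
\]
Since $|\delta^-|\le|\delta^+|+|\delta^+-\delta^-|$, part i) follows from Lemma \ref{lem:test}.

If $v$ is nearest, then $|q_1-q_v(h)|\le|q_1-q_w(h)|\le\err$, and so $|q_v(h)-q_w(h)|\le2\err$. Now \eqref{eq:m1} bounds $h|\delta^-|$ by a multiple of $\err$. Then \eqref{eq:m2} bounds $|\delta^+-\delta^-|$, and hence $h|\delta^+|$, in the same way. Lemma \ref{lem:test} gives ii).
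\end{proof}

Without constraints the criterion has an intrinsic form. Let $\mu_F=F_i\,\dd q^i$, and define a one-form on $TQ$ by
\begin{equation}\label{eq:etah}
\eta_h=\exp_h^*(\dd L_d+f_d)-\int_0^h\phi_t^*(\dd L+\mu_F)\,\dd t .
\end{equation}

\begin{corollary}\label{cor:free}
Let $\D=TQ$, and suppose that $\exp_h(K)\subset\D_d$ for each compact $K\subset\U$ and small $h$. For $r>0$ the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item the discrete system has order $r$;
\item $\eta_h=O(h^{r+1})$;
\item the step over $\exp_h(v)$ has $\dft(v)=O(h^{r+1})$.
\end{enumerate}
Assume that they hold and that $\theta_d$ is continuous for each $h$. Then for small $h$ every point of a given compact subset of the interior of $K^*$ starts a step over $\exp_h(K)$. If a solution stays in the interior of $K^*$ for $0\le t\le T$, any sequence of such steps with the same initial point approximates it on $[0,T]$ with error $O(h^r)$.
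\end{corollary}

\begin{proof}
Let $\zeta_{a,b}$ be the Jacobi field obtained by differentiating $q_v(t)$ with respect to the initial data in the direction $(a,b)\in T_vTQ$. Then $\eta_h(v)(a,b)=\eta(\zeta_{a,b})$. By Lemma \ref{lem:test}, $|\eta_h(v)|$ and $\dft(v)$ are comparable, so ii) and iii) are equivalent.

If iii) holds, then $\delta^\pm=O(h^r)$. The steps therefore start in a compact neighbourhood of $K^*$, and Theorem \ref{thm:main} gives i). Conversely, assume i) and enlarge $K$ so that $K^*$ contains the initial points. The second part of the theorem gives iii).

Given $(q_0,p)$, the continuous map $p'\mapsto p-\delta^-(\FL^{-1}(q_0,p'))$ sends a small closed ball about $p$ into itself. A Brouwer fixed point gives a step starting at $(q_0,p)$. Finally, the Lipschitz bound for the exact flow shows that the global errors satisfy $e_{j+1}\le(1+Ch)e_j+Ch^{r+1}$, which proves the last claim.
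\end{proof}

The form $\eta_h$ is the differential of the error in the action plus the error in the discrete force. The hypotheses of \cite{FGG} make these two terms small separately. The corollary says that only their sum matters, and that it has to be small.

\begin{example}
In \cite{MW} the variational error theorem is stated as an equivalence, one of whose conditions is $\delta^\pm=O(h^{r+1})$; see \cite{OJM} for the forced version. This condition is too strong. For $L=\frac12v^2-U(q)$ and
\[
L_d=\frac{(q_1-q_0)^2}{2h}-\frac h2\big(U(q_0)+U(q_1)\big),
\]
the method has order two, but $\delta^\pm=-\frac16h^2U''(q_0)v+O(h^3)$. By Lemma \ref{lem:test} and Corollary \ref{cor:free}, the correct condition is
\[
\delta^\pm=O(h^r)\qquad\text{and}\qquad\delta^+-\delta^-=O(h^{r+1}).
\]
\end{example}

\section{Discrete Lagrangian dynamics obtained by duplication}

Let $\D=TQ$ and let $R:TQ\to Q$ be a retraction, that is, $R_q(0)=q$ and $T_0R_q=\mathrm{id}$. The duplicated Lagrangian of \cite{Galley,MS1} is defined near the diagonal of $TQ\times TQ$ by
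\[
\bL(v_q,V_{q'})=L(V_{q'})-L(v_q)+\tfrac12\langle F(v_q),R_q^{-1}(q')\rangle-\tfrac12\langle F(V_{q'}),R_{q'}^{-1}(q)\rangle .
\]
It changes sign when the two copies are exchanged. On the diagonal, its velocity Hessian is $\mathrm{diag}(-W,W)$ and its differential is $(-(\dd L+\mu_F),\,\dd L+\mu_F)$. Thus $\bL$ is regular there, and $(q_v,q_v)$ solves its Euler--Lagrange equations with momenta $(-p_v,p_v)$. We write $\boldsymbol\phi_t$ and $\bexp_h$ for its flow and its exponential map. Both commute with the exchange.

Let $\bL_d(q_0,q_1;q_0',q_1')$ be a differentiable discrete Lagrangian which is antisymmetric in the two pairs. On the diagonal $\dd\bL_d=(-\theta_d,\theta_d)$ for a one-form $\theta_d$ on $Q\times Q$, and we say that $\bL_d$ {\sl induces} $\theta_d$. The discrete Euler--Lagrange equations of $\bL_d$, restricted to the diagonal, are those of $\theta_d$. The error in the duplicated action is
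\begin{equation}\label{eq:Delta}
\bD_h=\bL_d\circ\bexp_h-\int_0^h\bL\circ\boldsymbol\phi_t\,\dd t .
\end{equation}

\begin{theorem}\label{thm:dup}
Let $r>0$.
\begin{enumerate}[label=\roman*)]
\item The system induced by $\bL_d$ has order $r$ if and only if $\dd\bD_h=O(h^{r+1})$ at the points of the diagonal.
\item Let $\theta_d$ be any discrete system of order $r$, smooth for each $h$, and let $K\subset\U$ be compact. Then $\theta_d$ is induced on $\exp_h(K)$ by an antisymmetric $\bL_d$ with $\bD_h=O(h^{r+1})$ on a fixed neighbourhood of $\{(v,v):v\in K\}$. If $\exp_h^*\theta_d$ extends smoothly to $h=0$, then so does $\bD_h$.
\end{enumerate}
\end{theorem}

\begin{proof}
The form \eqref{eq:etah} of the unforced system $(\bL,\bL_d)$ is $\dd\bD_h$. At $(v,v)$ the momentum errors of this system are $(-\delta^\pm,\delta^\pm)$. Lemma \ref{lem:test}, applied to its Jacobi fields, shows that $|\dd\bD_h(v,v)|$ is comparable to $|\delta^+-\delta^-|+h|\delta^+|=\dft(v)$. Part i) follows from Corollary \ref{cor:free}.

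For ii), put $\delta=\delta^+\dd q_1-\delta^-\dd q_0$. The pullback of $(-\delta,\delta)$ by $\bexp_h$ at $(v,v)$ changes sign under the exchange, so it has the form $(-\beta_h(v),\beta_h(v))$. By the preceding paragraph, an antisymmetric $\bL_d$ induces $\theta_d$ exactly when $\dd\bD_h=(-\beta_h,\beta_h)$ on the diagonal. The same comparison shows that $\beta_h=O(h^{r+1})$. Choose a retraction $\hat R$ on the manifold $TQ$ and set
\[
\bD_h(v,V)=\tfrac12\langle\beta_h(v),\hat R_v^{-1}(V)\rangle-\tfrac12\langle\beta_h(V),\hat R_V^{-1}(v)\rangle .
\]
This function is antisymmetric, is $O(h^{r+1})$, and has the required differential. Since $\bexp_h$ is a diffeomorphism onto its image, \eqref{eq:Delta} now defines $\bL_d$.

Finally, the expansion in the proof of Lemma \ref{lem:flow} shows that both $\eta_h$ and $\beta_h$ are obtained from $(\delta^+-\delta^-,h\delta^+)$ by invertible matrices that are smooth in $(v,h)$ up to $h=0$. So $\beta_h$ is smooth whenever $\eta_h$ is.
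\end{proof}

If $\bD_h$ is smooth up to $h=0$ and is $O(h^{r+1})$ near the diagonal, Taylor's formula in $h$ shows that $\dd\bD_h=O(h^{r+1})$. Part i) thus contains the main theorem of \cite{MS1}, read with the smoothness in $h$ required in \cite{PC}. Part ii) is its converse. We can also say how much a pointwise bound gives without that smoothness.

\begin{corollary}
Let $j\ge2$. Suppose that, near the diagonal, $\bD_h=O(h^{r+1})$ and the derivatives of $\bD_h$ of order $j$ are $O(h)$. Then the induced system has order $r(1-1/j)$, and this exponent cannot be improved.
\end{corollary}

\begin{proof}
For a function $f$ on $[-\varepsilon,\varepsilon]$, comparison with its Taylor polynomial gives the standard inequality
\[
|f'(0)|\le C_j\big(\varepsilon^{-1}\sup|f|+\varepsilon^{j-1}\sup|f^{(j)}|\big).
\]
With $\varepsilon=h^{r/j}$ we obtain $\dd\bD_h=O(h^{r+1-r/j})$ on the diagonal. For $Q=\R$, the choice $\bD_h=h^{r+1}\sin(h^{-r/j}(q'-q))$ satisfies the hypotheses and attains this bound. Both claims follow from Theorem \ref{thm:dup}.
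\end{proof}

\section{The order of forced Galerkin integrators}\label{sec:galerkin}

Let $\D=TQ$, fix a retraction $R$ and an integer $s\ge1$, and let
\[
\Qd[f]=\sum_ib_if(c_i),\qquad c_i\in[0,1],\qquad \E[f]=\Qd[f]-\int_0^1f(\tau)\,\dd\tau .
\]
The rule has {\sl order} $u\ge1$ if $\E$ vanishes on polynomials of degree less than $u$ and $\E[\tau^u]\ne0$. We call it {\sl nondegenerate}, or {\sl positive}, if the bilinear form $\Qd[fg]$ is nondegenerate, or positive definite, on polynomials of degree less than $s$. A rule with at least $s$ distinct nodes and positive weights is positive.

The {\sl trial curves} are $\tilde q(h\tau)=R_{q_0}(h\tilde x(\tau))$, where $\tilde x$ is a polynomial of degree at most $s$ with values in $T_{q_0}Q$ and $\tilde x(0)=0$. They form a finite-dimensional manifold. Replacing the integral in \eqref{eq:work} by the quadrature rule gives a one-form $\Theta$ on it.

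Given $(q_0,q_1)$, choose a trial curve with these end points at which $\Theta$ vanishes on all variations with fixed ends. We call these conditions the {\sl interior equations}. Along this curve set
\[
L_d=h\,\Qd[L],\qquad f_d=h\,\Qd[\langle F,\delta\tilde q\rangle].
\]
Then $\theta_d(\delta q_0,\delta q_1)=\Theta(\varphi)$ for every variation $\varphi$ through trial curves with end values $\delta q_0,\delta q_1$. For $Q=\R^n$ and $R_q(\xi)=q+\xi$, this is the forced Galerkin integrator of \cite{COT,OV}.

Suppose that $u\ge s$, and put
\begin{equation}\label{eq:kr}
k=\min\{s,\,u-s+1\},\qquad r=\min\{u,2k\}=\min\{2s,\,u,\,2(u-s+1)\}.
\end{equation}
The higher time derivatives of the chosen trial curve need not stay bounded as $h\to0$, so the usual estimate of the quadrature error does not apply to it. We introduce a class of functions for which the estimate does hold.

Write $\|\cdot\|$ for the norm of $C^1[0,1]$. Let $\I$ denote interpolation by polynomials of degree at most $s$ at $s+1$ fixed points that include $0$ and $1$. A family $f$ of smooth functions on $[0,1]$, depending on $h$, is {\sl graded} if $f^{(j)}=O(h^j)$ for every $j\ge0$. For instance, a smooth function of $h\tau$ is graded. A family is {\sl admissible} if it is a finite sum of terms of the following types:
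\begin{enumerate}[label=(\alph*)]
\item graded families;
\item products $g\psi$, with $g$ graded and $\psi$ a polynomial of degree at most $s$ with $\|\psi\|=O(h^{k+1})$;
\item families of norm $O(h^{2k+1})$.
\end{enumerate}
These notions apply componentwise to vectors and matrices. The product of a graded family and an admissible one is admissible.

\begin{lemma}\label{lem:graded}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item If $f$ is graded, so is $\I f$, and $\|f-\I f\|=O(h^{s+1})$. If $f$ is admissible, so is $\I f$, and $\|f-\I f\|=O(h^{k+1})$.
\item If $g$ is graded and $\psi$ has degree at most $s$, then $\E[(g\psi)']=O(h^k\|\psi\|)$.
\item If $f$ is admissible, then $\E[f']=O(h^{r+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Taylor polynomial $T_jf$ of degree $j$ at $0$ of a graded family is graded, and $\|f-T_jf\|=O(h^{j+1})$.

For i), write $\I f=T_sf+\I(f-T_sf)$. The last term is a polynomial of degree at most $s$ with norm $O(h^{s+1})$, so it is graded. The statement for admissible families follows term by term, because $k\le s$ and $\I$ is bounded.

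For ii), the polynomial $(\psi\,T_{u-s}g)'$ has degree less than $u$, and $\|g-T_{u-s}g\|=O(h^{u-s+1})=O(h^k)$.

For iii), a term of type (a) contributes $\E[(f-T_uf)']=O(h^{u+1})$. A term of type (b) contributes $O(h^{2k+1})$ by ii), and so does a term of type (c).
\end{proof}

\begin{theorem}\label{thm:galerkin}
Let $(L,F)$ be a regular forced Lagrangian system on a manifold $Q$, and let the quadrature rule be nondegenerate and of order $u\ge s$.
\begin{enumerate}[label=\roman*)]
\item For $v$ in a compact set and $h$ small, the interior equations over $\exp_h(v)$ have a unique solution $\tilde x$ near $\tau\mapsto\tau v$, and it is smooth in $(v,h)$. The resulting integrator has order
\[
r=\min\{2s,\ u,\ 2(u-s+1)\}.
\]
\item For each positive rule there is an unforced Lagrangian $\frac12|v|^2+U(q)$ on $\R^3$ for which the order is not greater than $r$.
\end{enumerate}
For a positive rule of order $u<s$, the integrator is inconsistent already for a free particle.
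\end{theorem}

\begin{proof}
We prove i) here; the other statements are proved in Appendix \ref{app:sharp}.

Use the chart $R_{q_0}^{-1}$, with $q_0$ as a parameter. Write $q_v(h\tau)=hx(\tau)$. Then $x$ is smooth in $(v,h,\tau)$ and equals $\tau v$ at $h=0$. The families $hx$ and $p(\tau)=p_v(h\tau)$ are graded. Put $P=\partial L/\partial v$ and $G=\partial L/\partial q+F$, and for any two curves $z,\varphi$ on $[0,1]$ put
\[
I(z,\varphi)=P(hz,z')\cdot\varphi'+h\,G(hz,z')\cdot\varphi .
\]
The definition of $\Theta$ and the equations of motion give
\begin{equation}\label{eq:I}
\Theta(\varphi)=\Qd[I(\tilde x,\varphi)],\qquad I(x,\varphi)=(p\cdot\varphi)' .
\end{equation}
Varying $q_0$ by $a$ and $h\tilde x$ by $\psi$ shows that, in this fixed chart, the variations through trial curves are
\begin{equation}\label{eq:var}
\varphi=B(h\tilde x)a+\psi,\qquad \deg\psi\le s,\quad\psi(0)=0 .
\end{equation}
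Here $B=(D_2R)^{-1}D_1R$ is a smooth matrix function with $B(0)=\mathrm{id}$. Those with fixed ends form the space $\mathcal P_0$ of polynomials of degree at most $s$ that vanish at $0$ and $1$.

\smallskip
\emph{The interior equations.} Write $\tilde x=\I x+y$ with $y\in\mathcal P_0$. We must solve
\[
\Qd[I(\I x+y,\psi)]=0\qquad\text{for all }\psi\in\mathcal P_0 .
\]
At $h=0$ and $y=0$ the left side is $P\cdot\Qd[\psi']$, which vanishes because $u\ge s$. Its derivative in $y$ at that point is the bilinear form $\Qd[Wy'\cdot\psi']$.

Since $u\ge s$, the derivatives of the scalar elements of $\mathcal P_0$ form the $\Qd$-orthogonal complement of the constants among polynomials of degree less than $s$. As $\Qd[1]=1$, the form $\Qd[fg]$ is nondegenerate on this complement. Since $W$ is invertible, $\Qd[Wy'\cdot\psi']$ is nondegenerate on $\mathcal P_0$.

The implicit function theorem gives a unique small solution $y$, smooth in $(v,h)$ and bounded by a multiple of the residual at $y=0$. By \eqref{eq:I} and Lemma \ref{lem:graded}, for $\|\psi\|\le1$ this residual is
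\[
\Qd[I(\I x,\psi)]=\E[(p\cdot\psi)']+O(h^s)=O(h^k).
\]
Hence $\|y\|=O(h^k)$. The error $e=\tilde x-x$ vanishes at both ends and satisfies $\|e\|=O(h^k)$. Moreover,
\[
he=(\I(hx)-hx)+hy\qquad\text{and}\qquad B(h\tilde x)=B(hx)+DB(hx)\,he+O(h^{2k+2})
\]
are admissible, the last remainder being measured in $\|\cdot\|$.

\smallskip
\emph{The test displacements.} Along $q_v$ consider the linear system
\begin{equation}\label{eq:adjoint}
\pi=W\dot\zeta+G_v^{T}\zeta,\qquad \dot\pi=P_q^{T}\dot\zeta+G_q^{T}\zeta ,
\end{equation}
where subscripts denote Jacobian matrices. This is the adjoint of the Jacobi equation. Since $W$ is invertible, it has a solution with $\zeta(0)=a$ and $\dot\zeta(0)=b$ for all $|a|,|b|\le1$. The families $\zeta_h(\tau)=\zeta(h\tau)$ and $\pi_h(\tau)=\pi(h\tau)$ are graded. Using $\zeta_h'=h\dot\zeta$ and \eqref{eq:adjoint}, we find
\begin{align}
D_1I(x,\zeta_h)\,e&=h(We'+hP_qe)\cdot\dot\zeta+h(G_ve'+hG_qe)\cdot\zeta\notag\\
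&=(\pi_h\cdot he)' .\label{eq:total}
\end{align}
Now define
\[
\varphi=\I\zeta_h+B(h\tilde x)a-\I\big(B(h\tilde x)a\big).
\]
This has the form \eqref{eq:var} and the same end values as $\zeta_h$. By Lemma \ref{lem:graded} it is admissible, and $\|\varphi-\zeta_h\|=O(h^{k+1})$.

\smallskip
\emph{The defect.} From \eqref{eq:boundary}, \eqref{eq:eta} and \eqref{eq:I},
\[
\eta(\zeta)=\Qd[I(\tilde x,\varphi)]-\int_0^1(p\cdot\varphi)'\,\dd\tau
=\E[(p\cdot\varphi)']+\Qd[I(\tilde x,\varphi)-I(x,\varphi)].
\]
Replacing $\varphi$ by $\zeta_h$ in the last term changes it by $O(\|e\|\,\|\varphi-\zeta_h\|)=O(h^{2k+1})$. Since $|\zeta_h'|+h|\zeta_h|=O(h)$, Taylor's formula and \eqref{eq:total} give
\[
I(\tilde x,\zeta_h)-I(x,\zeta_h)=(\pi_h\cdot he)'+O(h\|e\|^2).
\]
The integral of $(\pi_h\cdot he)'$ is zero because $e$ vanishes at both ends. Therefore
\[
\eta(\zeta)=\E\big[(p\cdot\varphi+\pi_h\cdot he)'\big]+O(h^{2k+1})=O(h^{r+1}),
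\]
by Lemma \ref{lem:graded}.iii). Lemma \ref{lem:test}.ii) gives $\dft(v)=O(h^{r+1})$, and Corollary \ref{cor:free} completes the proof.
\end{proof}

\begin{example}
If $u\ge2s-2$, then $r=\min\{2s,u\}$. This covers the Gauss, Radau and Lobatto rules with at least $s$ nodes and agrees with the experiments of \cite{OS}. In particular, forces do not destroy the order $2s$.

If $s\le u<2s-2$, then $r=2(u-s+1)<\min\{2s,u\}$. For instance, the Clenshaw--Curtis rule with $s+1$ nodes is positive, with $u=s+1$ for odd $s$ and $u=s+2$ for even $s$. However large $s$ is, the order is at most $4$ in the first case and $6$ in the second. The argument for $\min\{2s,u\}$ in \cite[Theorem 4]{OV} applies the usual quadrature estimate to the Galerkin polynomial, and this is the step that fails for such rules. The term $2(u-s+1)$ is analogous to a bound that arises from Butcher's simplifying assumptions for Runge--Kutta methods \cite{Butcher}.
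\end{example}

\section{Nonholonomic systems}

For a constrained system, Theorem \ref{thm:main} imposes two conditions. The discrete constraint must lie within $O(h^{r+1})$ of the exact one, $\exp_h(\U)$, constructed in \cite{AMM}. The discrete virtual work must be correct to the same order on displacements in $\D$. We now show that, beyond order two, a discrete Lagrangian alone cannot in general meet these conditions, even if there is no external force.

\begin{theorem}\label{thm:barrier}
Let $F=0$ and $\U=\D$. Let $f_d=0$, let $\D_d$ be arbitrary, and suppose that in a chart
\[
L_d=h\,\ell\Big(\frac{q_0+q_1}2,\frac{q_1-q_0}h,h\Big),\qquad \ell\text{ smooth},\qquad \ell(q,v,0)=L(q,v).
\]
Assume that for some $r>2$ and every compact $K$ there is a family of steps of order $r$ which, for each small $h$, contains a step starting at each point of $K^*$. Then
\[
\lambda_a(v)\,\dd\omega^a(v,w)=0\qquad\text{for all } q\text{ and all }v,w\in\D_q .
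\]
\end{theorem}

\begin{proof}
We may assume that $r\le3$. Fix $\bar q$, let $v$ range over a ball about $0$ in $\D_{\bar q}$, and consider $q_v(t)$ for $|t|\le h/2$. Let $P(t)=\partial L/\partial v$ be the full momentum along it. Evaluate $\ell$ on the pair $(q_v(-h/2),q_v(h/2))$ and put
\[
\Delta^\pm=\frac{\partial\ell}{\partial v}\pm\frac h2\frac{\partial\ell}{\partial q}-P(\pm h/2).
\]
These are the errors of the unrestricted discrete momenta. From $\ell(q,v,0)=L$ and \eqref{eq:EL},
\begin{equation}\label{eq:b1}
\Delta^\pm=O(h),\qquad \Delta^+-\Delta^-=-h\lambda_a(v)\,\omega^a+O(h^2).
\end{equation}
The step starting at the exact state at time $-h/2$ ends within $O(h^{r+1})$ of the exact state at time $h/2$. Moving $q_1$ by this amount changes the arguments of $\ell$ by $O(h^r)$. Hence
\begin{equation}\label{eq:b2}
\Delta^\pm|_{\D}=O(h^r).
\end{equation}

Define
\[
S_h(v)=L_d\big(q_v(-h/2),q_v(h/2)\big)-\int_{-h/2}^{h/2}L\,\dd t ,
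\]
and let $J(t)$ be the derivative of $q_v(t)$ with respect to $v$ in the direction $w\in\D_{\bar q}$. Integration by parts gives
\[
\dd S_h(v)w=\langle\Delta^+,J(h/2)\rangle-\langle\Delta^-,J(-h/2)\rangle+\int_{-h/2}^{h/2}\lambda_a\omega^a(J)\,\dd t .
\]
We have $J(t)=tw+O(t^2)$. All the varied curves satisfy the constraint, so $\frac{\dd}{\dd t}\omega^a(J)=\dd\omega^a(\dot q_v,J)$, and therefore
\[
\omega^a(J(t))=\tfrac12t^2\,\dd\omega^a(v,w)+O(t^3).
\]
Write $J=J_{\D}+\omega^a(J)n_a$, where $J_{\D}\in\D$ and the vector fields $n_a$ satisfy $\omega^b(n_a)=\delta^b_a$. Put $\gamma_v(w)=\lambda_a(v)\,\dd\omega^a(v,w)$.

By \eqref{eq:b2}, the part $J_{\D}=O(h)$ contributes $O(h^{r+1})$ to the boundary terms. By \eqref{eq:b1}, the other part contributes $-\frac18h^3\gamma_v(w)+O(h^4)$. The integral equals $\frac1{24}h^3\gamma_v(w)+O(h^4)$. Thus
\[
\dd S_h=-\tfrac1{12}h^3\gamma+O(h^{r+1}).
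\]
So $\gamma$ is a uniform limit of exact one-forms on the ball, and $\gamma=\dd S$ for some $C^1$ function $S$. Since $\gamma_v(v)=0$, this function is constant along rays from the origin. It is therefore constant, and $\gamma=0$.
\end{proof}

\begin{example}
For the nonholonomic particle, $L=\frac12(\dot x^2+\dot y^2+\dot z^2)$ and $\omega=\dd z-y\,\dd x$. Here $\lambda=\dot x\dot y/(1+y^2)$ and $\dd\omega=\dd x\wedge\dd y$, so the conclusion of the theorem fails. No choice of $L_d$ as above and of $\D_d$ gives a map on $\D^*$ of order greater than two without discrete forces.
\end{example}

With forces there is no barrier. Other high-order constraint-preserving methods are given in \cite{MS3}. The construction below uses the classical fact that the nonholonomic and vakonomic equations differ by a gyroscopic force (see \cite{CLMM}).

\begin{proposition}
On the domain of the forms $\omega^a$, adjoin coordinates $\sigma\in\R^m$ and put
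\[
\hat L=L-\dot\sigma_a\,\omega^a(\dot q),\qquad \hat F=F-\dot\sigma_a\,\imath_{\dot q}\dd\omega^a .
\]
Apply the integrator of Theorem \ref{thm:galerkin} to the unconstrained system $(\hat L,\hat F)$, with the linear retraction in $\sigma$. Start each step from the momentum corresponding to $\dot q\in\D$ and $\sigma=\dot\sigma=0$. This gives a one-step method on $\D$ of order \eqref{eq:kr} for $(L,F,\D)$, which satisfies the constraints exactly.
\end{proposition}

\begin{proof}
The velocity Hessian of $\hat L$ is
\[
\begin{pmatrix}W&-\omega^T\\-\omega&0\end{pmatrix}.
\]
It is invertible where $\dot q\in\D$, because $W$ is nondegenerate on $\D$. The equations of $(\hat L,\hat F)$ are the first equation of \eqref{eq:EL}, with $\lambda_a=\ddot\sigma_a$, together with $\frac{\dd}{\dd t}\omega^a(\dot q)=0$. Solutions that start in $\D$ therefore project to the nonholonomic ones.

The form $\Theta$ vanishes on constant variations of $\sigma$, so the step preserves the momenta conjugate to $\sigma$. These are $-\omega^a(\dot q)$, and they vanish initially. Hence the final velocity, recovered by the local inverse of $\mathbb F\hat L$, lies in $\D$. Its error is $O(h^{r+1})$ by Theorem \ref{thm:galerkin}.
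\end{proof}

\section{Forced systems on Lie groupoids}

Let $\Gamma\rightrightarrows M$ be a Lie groupoid with source $\alpha$, target $\beta$ and identity section $\epsilon$. Its Lie algebroid $A$ has fibres $A_x=\ker T_{\epsilon(x)}\alpha$. In a local basis $e_a$ of sections, let $(x^i,y^a)$ be the coordinates on $A$, let $\rho^i_a$ be the anchor and let $C^c_{ab}$ be the structure functions. We refer to \cite{MMM06,MMM} for mechanics in this setting.

A forced system consists of $L:A\to\R$, a fibre-preserving map $F:A\to A^*$ and a subbundle $\D\subseteq A$, regular in the same sense as before. Its motions satisfy $\dot x=\rho(y)$, $y\in\D$, and the Lagrange--d'Alembert principle for
\begin{equation}\label{eq:workA}
\W(\zeta)=\int_0^h\left[\Big(\rho^i_a\frac{\partial L}{\partial x^i}+F_a\Big)\zeta^a+\frac{\partial L}{\partial y^c}\big(\dot\zeta^c+C^c_{ab}y^a\zeta^b\big)\right]\dd t,\qquad\zeta(t)\in\D_{x(t)} .
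\end{equation}
The motion with initial value $v\in\D_x$ determines a curve $g_v(t)$ in $\alpha^{-1}(x)$. It starts at $\epsilon(x)$, and its velocity is the left translate of $y(t)$.

A discrete system consists of $\D_d\subseteq\Gamma$, a function $L_d$, and forces $f_d^-(g)\in A^*_{\alpha(g)}$ and $f_d^+(g)\in A^*_{\beta(g)}$. An element $g\in\D_d$ near the identities gives the step $p_0\mapsto p_1$ defined, for sections $X$ of $\D$, by
\[
\langle p_0,X\rangle=\overrightarrow X(L_d)(g)-\langle f_d^-(g),X\rangle,\qquad
\langle p_1,X\rangle=\overleftarrow X(L_d)(g)+\langle f_d^+(g),X\rangle .
\]
Here $\overleftarrow X$ and $\overrightarrow X$ are the left- and right-invariant vector fields of $X$. We define the local error and the defect as before, using \eqref{eq:workA} and replacing $q_1-q_v(h)$ by $g-g_v(h)$. Thus the local error includes the error in reconstruction.

\begin{theorem}\label{thm:groupoid}
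Theorem \ref{thm:main} holds for every regular forced system on the Lie algebroid of a Lie groupoid.

Suppose also that $\D=A$. Let $R:A\to\Gamma$ send $A_x$ into $\alpha^{-1}(x)$, with $R(0_x)=\epsilon(x)$ and fibre derivative the identity at $0_x$. Then the Galerkin integrator with trial curves $R(h\tilde x(\tau))$ and a nondegenerate rule of order $u\ge s$ has order $\min\{2s,u,2(u-s+1)\}$.
\end{theorem}

\begin{proof}
Put $Q_x=\alpha^{-1}(x)$. Left translation identifies $T_gQ_x$ with $A_{\beta(g)}$. Pulling back $L$, $F$ and $\D$ gives a regular forced system on the manifold $Q_x$. Since $\alpha$ is a submersion, $x$ enters as a smooth parameter.

The fields $\overleftarrow{e_a}$ form a frame of $TQ_x$. They project under $\beta$ to $\rho(e_a)$, and their structure functions are $C^c_{ab}\circ\beta$. In this frame \eqref{eq:work} becomes \eqref{eq:workA}. The solutions starting at $\epsilon(x)$ are therefore the curves $g_v$.

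Pull back the discrete data by $(g_0,g_1)\mapsto g=g_0^{-1}g_1$. The derivative of $L_d(g_0^{-1}g_1)$ along $\overleftarrow X(g_1)$ is $\overleftarrow X(L_d)(g)$, and along $\overleftarrow X(g_0)$ it is $-\overrightarrow X(L_d)(g)$. So the step defined by $g$ is the step over $(\epsilon(x),g)$ in $Q_x$, with the same local error and the same defect. Theorem \ref{thm:main} applies uniformly in $x$.

For the second claim, translate $R$ on the left to obtain a retraction on each $Q_x$. The trial curves and the form $\Theta$ are invariant under left translation. By local uniqueness of the solution of the interior equations, the Galerkin systems on the $Q_x$ are the pullbacks of a single discrete system on $\Gamma$. Theorem \ref{thm:galerkin}.i) gives its order.
\end{proof}

Taking for $\Gamma$ a Lie group or an Atiyah groupoid, we obtain the forced Euler--Poincar\'e and Lagrange--Poincar\'e equations.

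\section{Conclusions and future work}

We have established the following.
\begin{enumerate}
\item The order of a forced variational integrator equals the order of its defect in virtual work, with or without nonholonomic constraints and on any Lie groupoid.
\item Every unconstrained forced integrator of order $r$ on $Q\times Q$ arises from a duplicated discrete Lagrangian of order $r$. Only the first derivative of that Lagrangian on the diagonal matters.
\item Forced Galerkin integrators have order $\min\{2s,u,2(u-s+1)\}$.
\item Nonholonomic integrators of order greater than two exist, but in general they need discrete forces.
\end{enumerate}

Some questions are not answered here.
\begin{enumerate}
\item Order refers throughout to the map on $\D^*$ defined by the discrete Legendre transformations. The positions alone may be more accurate after the momenta are redefined, and Theorem \ref{thm:barrier} does not exclude this.
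\item The Galerkin order is shown to be optimal only for positive rules. A special rule with negative weights might do better.
\item Singular Lagrangians and estimates over long times are not covered.
\end{enumerate}

\begin{appendices}
\section{Optimality of the Galerkin order}\label{app:sharp}

Let the rule be positive, let $Q=\R^n$ with the linear retraction, and let $L=\frac12|v|^2+U(q)$ and $F=0$. Regard the trial curve $\tilde q$ as a polynomial in $\tau$. A step satisfies, for all $\varphi$ of degree at most $s$,
\begin{equation}\label{eq:weak}
\Qd[\tilde q'\cdot\varphi'+h^2\nabla U(\tilde q)\cdot\varphi]=h\big(p_1\cdot\varphi(1)-p_0\cdot\varphi(0)\big).
\end{equation}

\paragraph{The case $u<s$.} Take $n=1$ and $U=0$. Then $p_1=p_0$ and $\tilde q'=hp_0\chi$, where $\chi$ is the polynomial of degree less than $s$ such that $\Qd[\chi f]=\int_0^1f$ for all $f$ of degree less than $s$. Since $u<s$, we have $\chi\ne1$. Also $\Qd[\chi]=\Qd[1]=1$, so
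\[
\int_0^1\chi=\Qd[\chi^2]=1+\Qd[(\chi-1)^2]>1 .
\]
Thus $q_1-q_0=c\,hp_0$ with a constant $c>1$, and the method is inconsistent.

\medskip
From now on let $u\ge s$. For a continuous function $g$, let $\mathcal Sg$ be the unique polynomial of degree at most $s$ with $(\mathcal Sg)(0)=0$ and
\begin{equation}\label{eq:S}
\Qd[(\mathcal Sg)'\varphi']=\Qd[g\,(\varphi(1)-\varphi)]\qquad\text{whenever }\deg\varphi\le s .
\end{equation}
Then \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:fixed}
\tilde q=q_0+h\tau p_0+h^2\mathcal S[\nabla U(\tilde q)],\qquad p_1=p_0+h\,\Qd[\nabla U(\tilde q)] .
\end{equation}
The exact solution satisfies the same equations, with $\Qd$ replaced by $\int_0^1$ and $\mathcal S$ by double integration from $0$. In both cases the curve is $q_0+h\tau p_0+O(h^2)$. Write $q=(X,Y,Z)$, and start from $q_0=(0,0,1)$ and $p_0=(1,0,0)$.

\paragraph{The case $u\le2k$.} Here $r=u$. Take $U=X^uY$. By \eqref{eq:fixed}, the error in the momentum conjugate to $Y$ is
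\[
h^{u+1}\E[\tau^u]+O(h^{u+2}),
\]
and $\E[\tau^u]\ne0$.

\paragraph{The case $u>2k$.} Here $r=2k$. Take $U=X^{k-1}YZ$, and put
\[
y=\frac{\tau^{k+1}}{k(k+1)},\qquad \tilde y=\mathcal S[y''] .
\]
By \eqref{eq:fixed}, the discrete and exact $Y$-components are $h^{k+1}\tilde y+O(h^{k+2})$ and $h^{k+1}y+O(h^{k+2})$. So the error in the momentum conjugate to $Z$ is $\kappa h^{2k+1}+O(h^{2k+2})$, where
\[
\kappa=\Qd[y''\tilde y]-\int_0^1y''y .
\]
It remains to prove that $\kappa\ne0$.

The rule is exact in degrees up to $2k$. In particular $\Qd[y'']=y'(1)$, and since $y'(0)=0$, equation \eqref{eq:S} becomes
\begin{equation}\label{eq:key}
\Qd[(\tilde y'-y')\varphi']=-\E[(y'\varphi)']\qquad\text{whenever }\deg\varphi\le s .
\end{equation}
Taking $\varphi=\tau$ gives $\Qd[\tilde y']=\Qd[y']$. Both polynomials are integrated exactly, so $\tilde y(1)=y(1)$. Taking $\varphi=\tilde y$ in \eqref{eq:S}, and integrating by parts for $y$, we find
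\[
\Qd[y''\tilde y]=y'(1)y(1)-\Qd[\tilde y'^2],\qquad \int_0^1y''y=y'(1)y(1)-\Qd[y'^2].
\]
Hence $\kappa=\Qd[y'^2]-\Qd[\tilde y'^2]$.

If $k=s$, then $u>2s$ and the right side of \eqref{eq:key} vanishes. So $\tilde y'$ is the $L^2$ projection of $y'=\tau^s/s$ onto polynomials of degree less than $s$, and
\[
\kappa=\int_0^1(y'-\tilde y')^2>0 .
\]

If $k<s$, then $k=u-s+1$ and $y$ has degree at most $s$. The choice $\varphi=y$ in \eqref{eq:key} gives $\Qd[(\tilde y'-y')y']=0$, so
\[
\kappa=-\Qd[(\tilde y'-y')^2].
\]
For $\varphi=\tau^s$ the polynomial $(y'\varphi)'$ has degree exactly $u$, so the right side of \eqref{eq:key} is not zero. Therefore $\tilde y'\ne y'$, and positivity gives $\kappa<0$. This completes the proof of Theorem \ref{thm:galerkin}.\qed
\end{appendices}

\end{document}
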